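\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ei}{\mathcal{E}^{-1}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Models for rational torus-equivariant stable homotopy: a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Greenlees's algebraic models for rational torus-equivariant
spectra by writing down inverse functors. The passage from all
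subgroups to connected subgroups becomes a single extension of scalars.
We show that the comparison theorem, as originally stated, fails in
rank $2$, and we prove it in every rank with the continuity condition
corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Background}

Let $G$ be a torus of rank $r$. The abelian category used to model
rational $G$-spectra has several descriptions. An object has a module
for each closed subgroup, together with maps expressing the
Localization Theorem. The modules may be kept apart ($a$), grouped by
identity component ($c$), or grouped by dimension ($d$), and the maps
may be indexed on pairs ($p$) or on flags ($f$). This paper gives a
short comparison of these descriptions.

\subsection{History}
Greenlees constructed the model for the circle in \cite{s1q}, and the
category $\cA_c^p(G)$ for a general torus in \cite{tnq1,tnq2}. The
topological argument of Greenlees and Shipley \cite{GS} leads first to
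another category, $\cA_d^f(G)$. The main theorem of
\cite[Section 10]{AGs} asserts that there are equivalences
\[
\cA_a^p(G)\xleftarrow{\ e\ }\cA_c^p(G)\xrightarrow{\ f\ }
\cA_c^f(G)\xleftarrow{\ e\ }\cA_d^f(G),
\]
where $f$ reindexes and the functors $e$ take idempotent summands.
The argument goes through a general theory of change of poset, several
adjoints to $e$, and a torsion functor from \cite{tnq2}. The models
are used in later work such as \cite{GS,BGK}, and we know of no other
proof of the comparison.

\subsection{A correction}
We cannot prove the assertion exactly as it stands, because for $r=2$
it is false at both ends. The right hand functor $e$ is not
essentially surjective (Example \ref{eg:d}). The left hand functor $e$
does not take values in $\cA_a^p(G)$ as that category is defined
(Example \ref{eg:a}). These examples concern the comparison functors;
we do not discuss equivalences unrelated to them, or the consequences
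for papers that quote \cite{AGs}.

One change repairs both defects. In the $a$ and $c$ models we require
a \emph{continuity structure}, which provides a common denominator for
the images of an element at all smaller subgroups. This is Greenlees's
notion of a $\pi$-structure \cite[Definition 7.7]{AGs}, with $\pi$ the
dimension function. We write $\cC$ in place of $\cA$ for the resulting
categories. The category $\cA_d^f(G)$ is not changed.

\begin{thm}\label{thm:main}
For every torus $G$ there are equivalences
\[
\cC_a^p(G)\xleftarrow{\ e\ }\cC_c^p(G)\xrightarrow{\ f\ }
\cC_c^f(G)\xleftarrow{\ e\ }\cA_d^f(G).
\]
The functor $f:\cA_c^p(G)\to\cA_c^f(G)$ is also an equivalence, and
forgetting the continuity structure embeds $\cC_c^p(G)$ as a full
subcategory of $\cA_c^p(G)$.
\end{thm}

For $r\le 1$ this is precisely the original statement. In general it
identifies the part of $\cA_c^p(G)$ which is seen by $\cA_d^f(G)$.

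\subsection{The simplification}
The substantial step is to rebuild a $c$-module from its idempotent
summands. These summands are the stalks of one module $N$ over a ring
$\Lambda$ of locally constant functions on the compact space of
subgroups. The module we want at a connected subgroup $L$ is then
\[
\cO_L\otimes_\Lambda N,
\]
where $\cO_L$ is the coefficient ring at $L$. Every verification is
made on stalks or on an explicit set of generators. No adjoints or
torsion functors are needed, and there is no induction on the rank.

No result of \cite{AGs} or its predecessors is assumed, but several
ideas are borrowed. Lemma \ref{lem:pf} and Proposition \ref{prop:d}
are the cases we need of \cite[Lemma 3.4 and Corollary 7.16]{AGs},
proved directly. Our generators are local versions of the maps out of
spheres in \cite[Section 2]{tnq2}, and Lemma \ref{lem:detect}(iii)
also follows from \cite[Proposition 3.1]{tnq2}. Thinking of the models
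as sheaves on the space of subgroups is a theme of Greenlees's
programme; see \cite{spaces,mixed}. The passage between sheaves on a
Stone space and modules of global sections goes back to Pierce
\cite{Pierce}, and is applied to blocks with finite Weyl groups in
\cite{gqwf}. We believe the inverse functor above and the two examples
to be new.

\subsection{The plan}
Section \ref{sec:modules} defines the $a$ and $c$ models and compares
pairs with flags. Section \ref{sec:d} treats the $d$ model. Section
\ref{sec:space} introduces $\Lambda$, and Section \ref{sec:ac} uses it
to compare $a$ with $c$. In Section \ref{sec:app} we assemble the
theorem and give the examples.

\section{Euler classes, modules and continuity}\label{sec:modules}

\subsection{Rings and Euler classes}
Subgroups are closed, $H,K,L$ denote connected subgroups, and
$A^\circ$ is the identity component of $A$. We write $A\le B$ if
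$A\subseteq B$ and $B/A$ is a torus, or equivalently if $B=AB^\circ$.
This defines the poset $\Sigma_a$ of all subgroups and its subposet
$\Sigma_c$ of connected subgroups. Rings, modules and products are
graded, but elements need not be homogeneous.

Let $R_A=H^*(B(G/A);\Q)$. It is the polynomial subring of $H^*(BG;\Q)$
generated by the classes $c_1(\alpha)$ of characters trivial on $A$,
and it depends only on $A^\circ$. Put
\[
\cF/K=\{A\mid A^\circ=K\},\qquad \cO_K=\prod_{A\in\cF/K}R_A .
\]
We regard elements of $\cO_K$ as functions on $\cF/K$, and write $e_A$
for the idempotent supported at $A$. For $L\subseteq K$, inflation
$\cO_K\to\cO_L$ is given by $\infl(a)(A)=a(AK)$. To treat the two
posets together, we write $\RR(A)=R_A$ on $\Sigma_a$ and
$\RR(K)=\cO_K$ on $\Sigma_c$. On $\Sigma_a$, inflation is inclusion.

For a complex representation $V$ of $G$, let $c(V)$ be the function
whose value at $A$ is the Euler class of $V^A$ in $R_A$. It restricts
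to an element of each $\RR(A)$, and so acts on any product of modules
over these rings. Put
\[
\cE_B=\{c(V)\mid V^B=0\},\qquad V_B=V/V^B .
\]
Each $c(V)$ takes finitely many values, all homogeneous, so
localization at $\cE_B$ preserves gradings. For $A\le B$, inflation
$\RR(B)\to\RR(A)$ takes $c(V)$ to $c(V^B)$, which differs from $c(V)$
by the factor $c(V_B)\in\cE_B$. Since $V^{AK}=(V^K)^A$, we also have
\begin{equation}\label{eq:euler}
c(V_{AK})(A)=c(V_K)(A).
\end{equation}
Thus $\cE_{AK}$ and $\cE_K$ have the same image in $R_A$, and $\cE_B$
and $\cE_{B^\circ}$ have the same image in $\prod_{A\le B}R_A$.

\subsection{Pairs and flags}
Let $\Sigma$ be $\Sigma_a$ or $\Sigma_c$. Pairs $(B\ge A)$ are ordered
by inclusion of intervals, and flags (nonempty chains) by inclusion.
The diagrams of rings $\RR^p$ and $\RR^f$ take the value
$\Ei_B\RR(A)$ on a pair or flag with largest term $B$ and smallest
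term $A$. Their maps are inflations and localizations. A module over
either diagram is \emph{qce} (quasi-coherent and extended) if all its
structure maps are extensions of scalars. On $\Sigma_c$, the
categories of qce modules are $\cA_c^p(G)$ and $\cA_c^f(G)$. The
functor $f$ evaluates a module on the pair of ends of a flag.

\begin{lemma}\label{lem:pf}
The categories of qce $\RR^p$-modules and qce $\RR^f$-modules are
equivalent under $f$. Each is equivalent to the category of families
of $\RR(A)$-modules $M_A$, with $\RR(B)$-linear maps
$\beta^B_A:M_B\to\Ei_BM_A$ for $A\le B$, which satisfy $\beta^A_A=1$
and $\beta^B_A\beta^C_B=\beta^C_A$ and induce isomorphisms
\begin{equation}\label{eq:ext}
\Ei_B\RR(A)\otimes_{\RR(B)}M_B\xrightarrow{\ \cong\ }\Ei_BM_A .
\end{equation}
\end{lemma}

In the composite, $\beta^B_A$ stands for its unique linear extension
$\Ei_CM_B\to\Ei_CM_A$.

\begin{proof}
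Given a qce module of either kind, let $M_A$ be its value at the
single subgroup $A$. The map from $M_A$ identifies the value at any
pair or flag with ends $B\ge A$ with $\Ei_BM_A$. Let $\beta^B_A$ be
the map from $M_B$ to the value at $(B\ge A)$. A structure map whose
source has smallest term $B$ and whose target has smallest term $A$ is
determined by its restriction to $M_B$. This restriction factors
through $(B\ge A)$, so the map is a localization of $\beta^B_A$.
Functoriality gives the two identities. Conversely, these formulae
define a module of either kind from a family, and \eqref{eq:ext} says
that it is qce.
\end{proof}

From now on a qce module means such a family.

\subsection{Continuity}
We write $y|_B$ for the restriction of a family $y$ to
$\{A\mid A\le B\}$.

\begin{defn}
A \emph{continuity structure} on a qce module $M$ consists of
$\RR(B)$-linear maps
\[
\kappa_B:M_B\lra\Ei_B\prod_{A\le B}M_A
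\]
with components $\beta^B_A$, such that the squares
\begin{equation}\label{eq:square}
\begin{CD}
M_C @>{\kappa_C}>> \Ei_C\prod_{B\le C}M_B\\
@V{\kappa_C}VV @VV{\prod\kappa_B}V\\
\Ei_C\prod_{A\le C}M_A @>>> \Ei_C\prod_{B\le C}\Ei_B\prod_{A\le B}M_A
\end{CD}
\end{equation}
commute. The bottom map is induced by $y\mapsto(y|_B)_B$. Modules with
such a structure, and maps commuting with $\kappa$, form the
categories $\cC_a(G)$ and $\cC_c(G)$. A superscript $p$ or $f$
indicates how the underlying module is displayed.
\end{defn}

At the bottom right, $c(V)$ can act through the rings $\RR(B)$ or
through the rings $\RR(A)$. The two actions differ by the automorphism
$(c(V_B))_B$, so they give the same localization.

For the rest of this section, let $\kappa_B$ be any linear maps as
displayed whose top components $\beta^B_B$ are identities. The
$(B,A)$ component of \eqref{eq:square} is the identity
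$\beta^B_A\beta^C_B=\beta^C_A$. To obtain an object of $\cC_a(G)$ or
$\cC_c(G)$ it therefore suffices to check \eqref{eq:ext} and
\eqref{eq:square}.

\begin{defn}
A \emph{$V$-section below $C$} is an element $y$ of
$\prod_{A\le C}M_A$ such that
\[
\kappa_B(y_B)=y|_B/c(V_B)\qquad\text{for all }B\le C .
\]
Its \emph{top} is $y_C$. A \emph{section} is a $V$-section for some $V$.
\end{defn}

\begin{lemma}\label{lem:sections}
The square \eqref{eq:square} commutes on $x\in M_C$ if and only if $x$
is the top of a section.
\end{lemma}

\begin{proof}
Write $\kappa_C(x)=y/c(V)$ with $V^C=0$, so that $y_C=x$. Let Euler
classes act on the bottom right through the rings $\RR(B)$. The two
images of $x$ are the families
\[
(\kappa_B(y_B))_B\qquad\text{and}\qquad(y|_B/c(V_B))_B,
\]
each divided by $c(V)$. If $x$ is the top of a section, we may take
$y$ to be that section, and the families agree. Conversely, if the
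images agree then the families agree after multiplication by some
$c(W)$ with $W^C=0$. This says that $c(W)y$ is a
$(V\oplus W)$-section, and its top is $x$.
\end{proof}

\section{Connected subgroups and dimensions}\label{sec:d}

\subsection{The diagram of dimensions}
Let $M=(M_L)$ be a family of $\cO_L$-modules. For a nonempty subset
$F\subseteq\{0,\dots,r\}$ and $n>\max F$, write $(n>F)$ for
$\{n\}\cup F$. Define recursively
\[
D_HM(m)=\prod_{L\subseteq H,\ \dim L=m}M_L,\qquad
D_HM(n>F)=\prod_{K\subseteq H,\ \dim K=n}\Ei_KD_KM(F),
\]
and put $DM=D_GM$. Given $\cO_K$-linear maps
$\kappa_K^m:M_K\to\Ei_KD_KM(m)$ for $m<\dim K$, the following rules
define a map for each insertion of one element in a subset, compatibly
with the projections $DM\to D_HM$.
\begin{enumerate}
\item[(D1)] The map for $(n)\to(n>m)$ is the product of the $\kappa^m_K$.
\item[(D2)] The map for $F\to(n>F)$ has as its $K$ component the
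projection to $D_KM(F)$ followed by localization.
\item[(D3)] The map for $(n>E)\to(n>F)$ is obtained by applying
$\prod_K\Ei_K$ to the maps $D_KM(E)\to D_KM(F)$.
\end{enumerate}
The last rule makes sense because, as in \eqref{eq:square}, each map
commutes with $c(V)$ up to a unit.

Taking $M_L=\cO_L$ and using inflation for $\kappa$ gives the diagram
of rings $\RR_d^f$. An $\RR_d^f$-module $Y$ is \emph{pqc} if, up to
isomorphism, it has the values $DM(F)$ for some family $M$ and
satisfies (D2). The $\RR^f$-module $eY$ on $\Sigma_c$ assigns to a
flag $L_0\supset\dots\supset L_t$ the corresponding idempotent summand
$\Ei_{L_0}M_{L_t}$ of $Y(\dim L_0>\dots>\dim L_t)$. The category
$\cA_d^f(G)$ consists of the pqc modules $Y$ for which $eY$ is qce.

In \cite[Section 7]{AGs}, $D$ is called $d_!^e$, and the pqc condition
is expressed as $Y\cong d_!^eeY$. This appears to require (D1) and
(D3) as well, but the next proof shows that they are automatic.

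\subsection{The comparison}

\begin{prop}\label{prop:d}
The functors $e$ and $D$ give inverse equivalences
$\cA_d^f(G)\simeq\cC_c(G)$.
\end{prop}

\begin{proof}
A map between products which respects the idempotents is the product
of its components, and a linear map out of a localization is
determined by its restriction. Hence in a pqc module the maps for
$(n)\to(n>m)$ have the form (D1) for unique $\kappa^m_K$, and
commutativity with (D2) forces (D3). For the same reasons, a map of
pqc modules is $D\phi$ for a unique map of families $\phi$, and
$D\phi$ is a module map exactly when $\phi$ commutes with the
$\kappa^m_K$. Localization commutes with finite products, so giving
the $\kappa^m_K$ for $m<\dim K$ is the same as giving a map $\kappa_K$
whose top component is the identity. The module $eY$ is qce exactly
when the components of these maps satisfy \eqref{eq:ext}.

It remains to see that (D1)--(D3) define a commutative diagram exactly
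when the squares \eqref{eq:square} commute. Consider the face from $E$
to $E\cup\{i,j\}$, and let $n$ be the largest element of the latter
set. If $n\in\{i,j\}$, the face commutes by (D2) and (D3). If $n\in E$
and $E\ne\{n\}$, it is obtained by (D3) from the face with $n$
deleted. This leaves the faces with $E=\{n\}$ and $n>i>j$. These are
the parts of \eqref{eq:square} in which $C,B,A$ have dimensions
$n,i,j$. The other parts of \eqref{eq:square} have $B=C$ or $A=B$, and
they commute because the top components are identities.
\end{proof}

\section{The space of subgroups}\label{sec:space}

\subsection{Locally constant functions}
Let $G^*$ be the character group. Sending $A$ to its annihilator
$A^\perp$ identifies $\Sigma_a$ with the set of subgroups of $G^*$,
which is closed in $\{0,1\}^{G^*}$. This makes $\Sigma_a$ a compact
space with a basis of clopen sets.

The map $A\mapsto AK$ is continuous, since
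$(AK)^\perp=A^\perp\cap K^\perp$. The set $\{A\mid A\subseteq B\}$ is
clopen, since $B^\perp$ is finitely generated. Removing the
corresponding sets for the finitely many $B'$ with
$B^\circ\subseteq B'\subsetneq B$, we see that $\{A\mid A\le B\}$ is
a clopen neighbourhood of $B$. Let $\chi_B$ be its characteristic
function.

\begin{defn}
Let $\Lambda$ be the ring of locally constant functions
$\lambda:\Sigma_a\to H^*(BG;\Q)$ with $\lambda(A)\in R_A$ for all $A$.
The \emph{stalk} at $B$ of a $\Lambda$-module $N$ is
$R_B\otimes_\Lambda N$, formed using evaluation at $B$.
\end{defn}

The ring $\Lambda$ contains $c(V)$ and $\chi_B$, and it maps to each
$\cO_L$ by restriction. It has endomorphisms $\iota_K$ defined by
$(\iota_K\lambda)(A)=\lambda(AK)$.

\begin{lemma}\label{lem:stalks}
Taking the stalk at $B$ is a localization, and every $\Lambda$-module
embeds in the product of its stalks. Hence a map which is surjective,
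or bijective, on all stalks is surjective, or bijective.
\end{lemma}

\begin{proof}
Evaluation at $B$ is onto, since $\rho\chi_B\in\Lambda$ for
$\rho\in R_B$. A function in its kernel vanishes near $B$. So
evaluation is the localization inverting the characteristic functions
of clopen neighbourhoods of $B$. By compactness, an element which
vanishes in all stalks is killed by the characteristic functions of a
finite clopen cover, and is therefore zero. The last statement follows
because localization is exact.
\end{proof}

\subsection{Idempotent summands}

\begin{lemma}\label{lem:detect}
For a qce module $M$ on $\Sigma_c$, put $X_A=e_AM_{A^\circ}$.
\begin{enumerate}
\item[(i)] A map of qce modules which is bijective on each $X_A$ is an
isomorphism.
\item[(ii)] The map $M_L\to\prod_{A\in\cF/L}X_A$ is injective.
\item[(iii)] The map $\beta^K_1:M_K\to\Ei_KM_1$ is injective.
\end{enumerate}
\end{lemma}

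\begin{proof}
We examine the stalk of $M_L$ at $B$. If $L\not\subseteq B$ it is
zero, because $\chi_B$ vanishes on $\cF/L$. Otherwise put
\[
K=B^\circ,\qquad U=\{A\in\cF/L\mid A\le B\},\qquad
T=R_L\otimes_{R_B}X_B .
\]
In $\cO_L$ we have $\chi_B=\infl(e_B)$. Also
$\chi_B\cO_L=\Q^U\otimes R_L$, since $R_L$ is finite dimensional in
each degree. Thus \eqref{eq:ext} gives a natural isomorphism
\begin{equation}\label{eq:local}
\Ei_K\chi_BM_L\cong\Ei_K(\Q^U\otimes T).
\end{equation}
The stalk of $M_L$ at $B$ is the stalk of this module, since $\chi_B$
and the elements of $\cE_K$ have value $1$ at $B$. Part (i) now
follows from Lemma \ref{lem:stalks}.

If $A\in U$ and $V^K=0$, then $c(V)(A)$ is a product of linear forms
of $R_L$ which are not in $R_B$. Each such form can be taken as one of
the polynomial generators of $R_L$ over $R_B$, so it acts injectively
on $T$. Applying $e_A$ to \eqref{eq:local}, we find that the maps
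\begin{equation}\label{eq:inj}
X_B\lra T\lra\Ei_KX_A
\end{equation}
are both injective.

For (ii), suppose that $e_Am=0$ for all $A\in\cF/L$, and write the
image of $m$ in \eqref{eq:local} as $t/c(V)$. By \eqref{eq:inj},
$t(A)=0$ for all $A\in U$. Since $\Q^U\otimes T\to T^U$ is injective,
$t=0$. So $m$ vanishes in every stalk, and $m=0$.

For (iii), suppose that $\beta^K_1(m)=0$. Each $B\in\cF/K$ is $AK$ for
some finite $A$, so \eqref{eq:inj} with $L=1$ gives $e_Bm=0$. Now
apply (ii).
\end{proof}

\begin{cor}\label{cor:full}
The forgetful functor $\cC_c^p(G)\to\cA_c^p(G)$ is fully faithful. In
particular, a qce module on $\Sigma_c$ has at most one continuity
structure.
\end{cor}

\begin{proof}
In \eqref{eq:square}, take $C=K$ and project to the factor $A=1$. The
right hand map becomes $\Ei_K\prod_{L\subseteq K}\beta^L_1$, which is
injective by Lemma \ref{lem:detect}(iii). Its composite with
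$\kappa_K$ is $\beta^K_1$ followed by the diagonal. So a map which
commutes with $\beta$ also commutes with $\kappa$.
\end{proof}

\section{Connected subgroups and all subgroups}\label{sec:ac}

\subsection{The functor $e$}\label{subsec:e}
For $M$ in $\cC_c(G)$, let $eM$ be the family $X_A=e_AM_{A^\circ}$.
Define $\kappa_B$ by restricting $\kappa_{B^\circ}$ to $X_B$ and
composing with the localization of
\[
y\longmapsto\bar y=(e_Ay_{A^\circ})_{A\le B}.
\]
Applying $e_A$ to \eqref{eq:ext} for $M$ gives \eqref{eq:ext} for
$eM$. Any $x\in X_C$ is the top of a $V$-section $y$ of $M$ below
$C^\circ$. Multiplying by the inflations of $e_C$, we may suppose that
$y=\chi_Cy$. By \eqref{eq:euler}, $\bar y$ is a $V$-section of $eM$
below $C$ with top $x$. Lemma \ref{lem:sections} shows that $eM$ lies
in $\cC_a(G)$.

\subsection{Continuous families}
Now let $X$ be any object of $\cC_a(G)$. Each element of $\cE_B$
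equals $1$ near $B$, so any two numerators for a fraction
$\kappa_B(x)$ agree near $B$. Let $N$ consist of the
$s\in\prod_{A\in\Sigma_a}X_A$ which, for every $B$, agree near $B$
with a numerator of $\kappa_B(s_B)$. This is a graded
$\Lambda$-module, depending functorially on $X$.

\begin{lemma}\label{lem:N}
Evaluation identifies the stalk of $N$ at $B$ with $X_B$. Sections,
extended by zero, belong to $N$. A collection of sections generates
$N$ if every element of every $X_C$ is the top of one of them.
\end{lemma}

\begin{proof}
A section below $C$ satisfies the condition at $B\le C$ by definition.
It vanishes near every other $B$, since $\{A\mid A\le C\}$ is closed.
So it lies in $N$, and evaluation is onto by Lemma \ref{lem:sections}.
If $s_B=0$ then $s$ vanishes near $B$, so evaluation is injective on
the stalk. The statement about generators follows from Lemma
\ref{lem:stalks}.
\end{proof}

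\begin{lemma}\label{lem:b}
For each $K$ there is a map $b_K:N\to\Ei_KN$, linear over $\iota_K$,
whose value on a $V$-section $y$ below $C$ is
\[
b_K(y)=\begin{cases}y/c(V_K)&\text{if }K\subseteq C,\\
0&\text{otherwise.}\end{cases}
\]
It induces an isomorphism $\Ei_K\Lambda\otimes_{\iota_K}N\cong\Ei_KN$.
\end{lemma}

\begin{proof}
The formula $b_K(s)_A=\beta^{AK}_A(s_{AK})$ defines an
$\iota_K$-linear map $N\to\prod_A\Ei_KX_A$. The target is the product
of the stalks of $\Ei_KN$, so it contains $\Ei_KN$. If
$K\not\subseteq C$ then every $y_{AK}$ is zero. If $K\subseteq C$ then
$AK\le C$ exactly when $A\le C$, and in that case
$\beta^{AK}_A(y_{AK})=y_A/c(V_K)$ by \eqref{eq:euler}. This gives the
stated values. Since sections generate $N$, the map lands in $\Ei_KN$.
The stalk at $A$ of the induced map is
\[
\Ei_KR_A\otimes_{R_{AK}}X_{AK}\lra\Ei_KX_A,
\]
which is an isomorphism by \eqref{eq:ext}.
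\end{proof}

\subsection{An inverse to $e$}
Define
\[
(gX)_L=\cO_L\otimes_\Lambda N,\qquad
\kappa_K(a\otimes s)=(\infl(a)\otimes t)_{L\subseteq K}\big/c(V)
\quad\text{if }b_K(s)=t/c(V).
\]
The map $\kappa_K$ is well defined because
$\infl(\lambda|_{\cF/K})=(\iota_K\lambda)|_{\cF/L}$ for
$\lambda\in\Lambda$.

\begin{prop}\label{prop:ac}
The functors $e$ and $g$ give inverse equivalences
$\cC_c(G)\simeq\cC_a(G)$.
\end{prop}

\begin{proof}
\emph{The module $gX$ lies in $\cC_c(G)$.} Applying
$\cO_L\otimes_\Lambda(-)$ to the isomorphism of Lemma \ref{lem:b}
gives \eqref{eq:ext}. A section $y$ below $C$ satisfies $y=\chi_Cy$,
so $1\otimes y=0$ in $(gX)_K$ unless $K\subseteq C$. Hence $(gX)_K$ is
generated by the elements $1\otimes y$ with $y$ a $V$-section below
some $C\supseteq K$. On these,
\begin{equation}\label{eq:gen}
\kappa_K(1\otimes y)=(1\otimes y)_{L\subseteq K}\big/c(V_K).
\end{equation}
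Since $c(V_K)=1$ in $\cO_K$, the top component of $\kappa_K$ is the
identity. Formula \eqref{eq:gen} also holds for the connected
subgroups of $K$, so $(1\otimes y)_{L\subseteq K}$ is a $V$-section.
By Lemma \ref{lem:sections}, the square \eqref{eq:square} commutes on
generators, and therefore commutes.

\emph{There is a natural isomorphism $egX\cong X$.} By Lemma
\ref{lem:N},
\[
e_A(gX)_{A^\circ}=R_A\otimes_\Lambda N=X_A .
\]
Let $x\in X_B$ be the top of a $V$-section $y$. It corresponds to
$1\otimes y\in(gX)_{B^\circ}$. By \eqref{eq:gen} and \eqref{eq:euler},
the continuity structure of $egX$ takes it to $y/c(V_B)$, which is
$\kappa_B(x)$.

\emph{There is a natural isomorphism $geM\cong M$.} Put $X=eM$, and
use Lemma \ref{lem:detect}(ii) to regard $M_L$ as a submodule of
$\prod_{A\in\cF/L}X_A$. By Lemma \ref{lem:N}, $N$ is generated by the
sections $\bar y$ of Subsection \ref{subsec:e}, where $y=\chi_Cy$.
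The restriction of $\bar y$ to $\cF/L$ is $y_L$ if $L\subseteq C$, and
zero otherwise. So restriction maps $N$ into $M_L$, and it extends to
a natural map
\[
\theta_L:\cO_L\otimes_\Lambda N\lra M_L .
\]
Since $y$ is a $V$-section of $M$, formula \eqref{eq:gen} shows that
$\theta$ commutes with $\kappa$. On idempotent summands $\theta$ is
the isomorphism $R_A\otimes_\Lambda N=X_A$. It is therefore an
isomorphism by Lemma \ref{lem:detect}(i).
\end{proof}

\section{Consequences for the four models}\label{sec:app}

\subsection{The comparison theorem}
Lemma \ref{lem:pf} shows that $f$ is an equivalence, with or without
continuity structures. Propositions \ref{prop:d} and \ref{prop:ac}
show that the two functors $e$ are equivalences, and Corollary
\ref{cor:full} gives the full embedding. This proves Theorem
\ref{thm:main}.\qed

We finish by relating this to the original statement. The category
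$\cA_a^p(G)$ of \cite{AGs} consists of qce modules $X$ on $\Sigma_a$
with an \emph{$\cF$-$q$-structure} \cite[Definition 9.2]{AGs}. This is
a transitive system of maps
\begin{equation}\label{eq:Fq}
\prod_{B\in\cF/K}X_B\lra\Ei_K\prod_{A\in\cF/L}X_A\qquad(L\subseteq K)
\end{equation}
with components $\beta^{AK}_A$.

\subsection{The circle}
If $r\le1$ then $\Sigma_c$ is finite, so the maps $\beta$ themselves
form a continuity structure on any qce module on $\Sigma_c$. On
$\Sigma_a$, a continuity structure and an $\cF$-$q$-structure both
amount to a single lift $X_G\to\Ei_G\prod_{A\in\cF/1}X_A$. Thus each
category $\cC$ in Theorem \ref{thm:main} is the corresponding category
$\cA$.

\subsection{The two-torus}
Now suppose that $r=2$.

\begin{example}\label{eg:d}
\emph{There is a qce module on $\Sigma_c$ with no continuity
structure.} By Proposition \ref{prop:d}, it is not in the essential
image of $e:\cA_d^f(G)\to\cA_c^f(G)$.

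For each circle $L\subset G$, let $\Q_L$ be $\Q$ regarded as an
$\cO_L$-module through $\cO_L\to R_L\to\Q$, and put
\[
P_L=\Ei_L\cO_1\otimes_{\cO_L}\Q_L .
\]
If $\alpha$ is a character with kernel $L$, then $c(\alpha)$ kills
$\Q_L$ and $P_L$. Hence $\Ei_G\Q_L=0$, and $\Ei_KP_L=0$ when $K$ is
$G$ or a circle other than $L$. For a finite subgroup $A\subset L$,
the ring $e_AP_L$ is $H^*(BL;\Q)$ with its generator inverted. In
particular $e_A\otimes1\ne0$.

Define
\[
M_G=\Q,\qquad M_L=\cO_L\oplus\Q_L,\qquad
M_1=\cO_1\oplus\bigoplus_LP_L ,
\]
so that $\Ei_LM_1=\Ei_L\cO_1\oplus P_L$. Let $\beta^G_L$ and
$\beta^G_1$ be the unit maps of the first summands, and put
\[
\beta^L_1(a,\mu)=\bigl(\infl(a),\ e_1\,\infl(a)\otimes1+1\otimes\mu\bigr),
\]
where $e_1$ is the idempotent of the trivial subgroup. After extension
of scalars this map is triangular with identities on the diagonal, so
it satisfies \eqref{eq:ext}. Inverting $\cE_G$ kills all the second
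summands, so the conditions of Lemma \ref{lem:pf} involving $G$ reduce
to those for the rings themselves. Thus $M$ is qce.

If $M$ had a continuity structure, $1\in M_G$ would be the top of a
$V$-section $y$, and we could take $V^G=0$. For all but finitely many
circles $L$, we have $V^L=0$ and the $P_L$ component of $y_1$ is zero.
Choose such an $L$. Then $c(V)=1$ in $\cO_L$, and $\cO_L$ embeds in
$\Ei_G\cO_L$, so $\beta^G_L(1)=y_L/c(V)$ gives $y_L=(1,\mu)$ for some
$\mu\in\Q$. The $P_L$ component of $\beta^L_1(y_L)=y_1/c(V)$ reads
\[
(e_1+\mu)\otimes1=0 .
\]
Multiplying by $e_1$ gives $\mu=-1$. Multiplying by $e_A$, where
$A\subset L$ has order $2$, gives $\mu=0$. This is a contradiction.
\end{example}

This example contradicts \cite[Lemma 7.9]{AGs}, according to which a
bottom element in the poset guarantees that a continuity structure
exists. For qce modules on $\Sigma_c$ the bottom element does
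guarantee uniqueness, by Corollary \ref{cor:full}.

\begin{example}\label{eg:a}
\emph{There is a qce module on $\Sigma_c$ whose idempotent summands
admit no $\cF$-$q$-structure.} So $e$ does not define a functor
$\cA_c^p(G)\to\cA_a^p(G)$.

Write $G=K\times K'$ as a product of circles, and let $z$ be a
character with kernel $K'$. For $n\ge1$, the homogeneous ideal
$c(z)^n\cO_L$ is free on $u_n=c(z)^n$. As $L$ varies these ideals form
a qce module under inflation, with $\beta^H_L(u_n)=u_n/c(z_H)^n$. Let
$M$ be the direct sum of these modules, so that
$X_A=\bigoplus_nR_Au_n$.

Let $A_n\subset K'$ have order $n$. The groups $B_n=A_nK$ are the
elements of $\cF/K$. The element $u_n\in X_{B_n}$ has degree $0$, and
\[
\beta^{B_n}_{A_n}(u_n)=u_n/c_1(z)^n .
\]
Suppose that a map \eqref{eq:Fq} with $L=1$ took $(u_n)_n$ to
$y/c(V)$. Then $c_1(z)^n$ would divide the nonzero polynomial
$c(V)(A_n)$ for every $n$. This is impossible once $n$ exceeds the
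complex dimension of $V$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGK} D.~Barnes, J.P.C.~Greenlees and M.~K\c{e}dziorek,
\emph{An algebraic model for rational toral $G$-spectra},
Algebr. Geom. Topol. \textbf{19} (2019), 3541--3599.

\bibitem{s1q} J.P.C.~Greenlees,
\emph{Rational $S^1$-equivariant stable homotopy theory},
Mem. Amer. Math. Soc. \textbf{138} (1999), no.~661.

\bibitem{tnq1} J.P.C.~Greenlees,
\emph{Rational torus-equivariant stable homotopy I: calculating groups
of stable maps}, J. Pure Appl. Algebra \textbf{212} (2008), 72--98;
arXiv:0705.2686.

\bibitem{tnq2} J.P.C.~Greenlees,
\emph{Rational torus-equivariant stable homotopy II: algebra of the
standard model}, J. Pure Appl. Algebra \textbf{216} (2012),
2141--2158; arXiv:1108.4868.

\bibitem{AGs} J.P.C.~Greenlees,
\emph{Rational torus-equivariant stable homotopy III: comparison of
models}, J. Pure Appl. Algebra \textbf{220} (2016), 3573--3609;
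arXiv:1410.5464. Our statements about this paper, and the numbering,
refer to the arXiv text.

\bibitem{spaces} J.P.C.~Greenlees,
\emph{Spaces of subgroups of toral groups}, arXiv:2501.06914.

\bibitem{mixed} J.P.C.~Greenlees,
\emph{Rational $G$-spectra for rank 2 toral groups of mixed type},
arXiv:2501.15584.

\bibitem{gqwf} J.P.C.~Greenlees,
\emph{Rational $G$-spectra over blocks with finite Weyl groups},
arXiv:2508.07752.

\bibitem{GS} J.P.C.~Greenlees and B.~Shipley,
\emph{An algebraic model for rational torus-equivariant spectra},
J. Topol. \textbf{11} (2018), 666--719; arXiv:1101.2511.

\bibitem{Pierce} R.S.~Pierce,
\emph{Modules over commutative regular rings},
Mem. Amer. Math. Soc. \textbf{70} (1967).

\end{thebibliography}
\end{document}
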